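\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bpr}{\noindent{\sc Proof: }}
\newcommand{\epr}{~\hfill{\rule{1.5mm}{2.4mm}}\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the Delyon--Hu formula for conditioned diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\bigskip

Delyon and Hu showed that a diffusion conditioned on its terminal point has an explicit density
with respect to a diffusion guided by the Brownian bridge drift. We give a short proof under the
same assumptions. The delicate step, the passage to the terminal time, is reduced to a fourth
moment estimate, Jensen's inequality and Fatou's lemma.

\section{Introduction}

The purpose of this note is to give a short proof of the formula of Delyon and Hu \cite{DH} for
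the law of a diffusion
\begin{equation}\label{x}
\dd x_t=b(t,x_t)\dd t+\sigma(t,x_t)\dd w_t,\qquad x_0=u,\qquad 0\le t\le T,
\end{equation}
given $x_T=v$. Here $w$ is a $d$-dimensional Brownian motion and $\sigma$ is invertible. The
formula is used in statistics to sample the path between two observations (see, e.g., \cite{PR}).

Conditioning adds $\sigma\sigma^*\nabla\log p(t,\cdot\,;T,v)$ to the drift \cite{LZ}, but the
transition density $p$ is seldom available. Delyon and Hu, like Clark \cite{Clark} in a special
case, add the drift of the Brownian bridge instead. They prove that the resulting process $y$,
weighted by an explicit functional $\varphi_T$, has the conditional law. For $t<T$, the formulas
of Girsanov and It\^o readily produce a weight $\varphi_t$. The difficulty is to show that no mass
is lost as $t\to T$.

In \cite{DH} this step uses the law of the iterated logarithm, Aronson's two-sided bounds on $p$,
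a stopping time at a curved boundary, a second It\^o expansion, a nonlinear differential
inequality and Novikov's criterion. Marchand \cite{Marchand} follows the same scheme for partial
observations. The later proofs for other guiding drifts \cite{SMZ,BMS,CMS,PMV} rely on an almost
sure rate of approach to the endpoint, together with density bounds valid for arbitrarily short
times.

We replace all of this by one inequality. A moment estimate and Jensen's inequality give
$$
E_t[\varphi_T]\ \ge\ \varphi_t\,
\exp\Big\{-K\sqrt{T-t}\,\Big(1+\frac{|y_t-v|^4}{(T-t)^2}\Big)\Big\},
$$
where $E_t$ is the conditional expectation given the past of $w$ at time $t$. This bounds the
weighted law of $y$ from below, and Fatou's lemma bounds it from above. The two bounds have the
same limit by dominated convergence. We need no uniform integrability argument, no almost sure
rate and no short-time estimate of $p$.

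We treat both results of \cite{DH} on invertible $\sigma$ (numbered as in the arXiv version):
\begin{itemize}
\item[1.] Bounded drift \cite[Theorem 5]{DH}, the main theorem. It is proved for every $v$, and
$p$ is only required to be continuous and bounded at positive time lags.
\item[2.] Unbounded drift \cite[Theorem 6]{DH}. The same two bounds, integrated in $v$, prove it
without any transition density.
\end{itemize}

The identity before time $T$, the Gaussian rescaling and the use of Fatou's lemma come from
\cite{DH}; we prove what we need of them in full. Bounding a transition density from below
through the mean logarithmic weight of a steered process is also an old idea: see Sheu
\cite{Sheu}, who builds on Fleming's logarithmic transformation, and Thompson \cite{Thompson}.
Our contribution is to apply it conditionally on the shrinking interval $[t,T]$, where it becomes
sharp and identifies the limit.

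Sect.~2 recalls the form of Girsanov's theorem that we use, and Sect.~3 treats the two cases. The
Appendix settles a point of measurability which arises in Case 2 only.

\section{A Girsanov formula for locally bounded drifts}

We write $\mathcal F_t$ for the $\sigma$-field on $C([0,T];\R^d)$ generated by the coordinates up
to time $t$. The algebra $\bigcup_{t<T}\mathcal F_t$ generates the Borel $\sigma$-field, so it
determines finite measures. Lipschitz conditions refer to the space variable and are uniform in
time. The following lemma is standard (compare \cite[Theorem 1]{DH}).

\begin{lemma}\label{girsanov}
Let $b,\sigma$ be measurable, bounded and Lipschitz, and let $x$ solve (\ref{x}). Let $t<T$, let
$h$ be measurable and locally bounded on $[0,t]\times\R^d$, and suppose that on $[0,t]$
$$
\dd y_r=b(r,y_r)\dd r+\sigma(r,y_r)\big(\dd w_r-h(r,y_r)\dd r\big),\qquad y_0=u.
$$
Then $E[F(y)D^h_t]=E[F(x)]$ for every $\mathcal F_t$-measurable $F\ge0$, where
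$$
D^h_t=\exp\Big\{\int_0^th^*(r,y_r)\dd w_r-\frac12\int_0^t|h(r,y_r)|^2\dd r\Big\}.
$$
\end{lemma}

\bpr
Let $\tau=\inf\{r:|y_r|\ge R\}\wedge t$. By Girsanov's theorem for bounded drifts,
$w-\int_0^{\cdot\wedge\tau}h(r,y_r)\dd r$ is a Brownian motion under $D^h_\tau P$. By pathwise
uniqueness, $y$ coincides up to $\tau$ with the solution of (\ref{x}) driven by this Brownian
motion. This proves the claim when $F$ vanishes on the paths whose norm reaches $R$ by time $t$.
The general case follows by monotone convergence.
\epr

\section{Case when $\sigma$ is invertible}

\subsection{Bounded drift}\label{sec:bounded}

Together with (\ref{x}), consider the guided equation
\begin{equation}\label{y}
\dd y_t=b(t,y_t)\dd t-\frac{y_t-v}{T-t}\dd t+\sigma(t,y_t)\dd w_t,\qquad y_0=u.
\end{equation}

\noindent{\bf Assumption 3.1} The coefficients $b$ and $\sigma$, valued in $\R^d$ and
$\R^{d\times d}$, are bounded and of class $C^{1,2}$ with bounded derivatives. The inverse
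$\sigma^{-1}$ exists and is bounded.

\medskip

Equation (\ref{y}) then has Lipschitz coefficients on each $[0,t]$, $t<T$, hence a unique
solution on $[0,T)$. We use the following classical fact about uniformly elliptic diffusions with
bounded H\"older coefficients \cite[Chapter 6, Sections 4 and 5]{Friedman}:
\begin{itemize}
\item[(P)] The Markov process $x$ has a transition density $p(s,z;t,z')$ which is jointly
continuous for $0\le s<t\le T$, and bounded on $\{t-s\ge\delta\}$ for each $\delta>0$.
\end{itemize}
As in \cite{DH}, the law of $x$ given $x_T=v$ is specified for every $v$ by the Bayes formula
\begin{equation}\label{bayes}
E[f(x)\,|\,x_T=v]=\frac{E[f(x)\,p(s,x_s;T,v)]}{p(0,u;T,v)},
\qquad f\ge0\ \ \mathcal F_s\mbox{-measurable},\quad s<T.
\end{equation}
The proof below also shows that the denominator is positive and that such a law exists.

Set $A=(\sigma\sigma^*)^{-1}$. This matrix is uniformly positive definite, bounded, and $C^{1,2}$
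with bounded derivatives. With $\tilde y_t=y_t-v$, $A_t=A(t,y_t)$ and $b_t=b(t,y_t)$, the weight
of Delyon and Hu is, for $t<T$,
\begin{equation}\label{phi}
\varphi_t=\exp\left\{-\int_0^t
\frac{2\tilde y_r^*A_rb_r\,\dd r+\tilde y_r^*(\dd A_r)\tilde y_r
+\sum_{ij}\dd\langle A^{ij},\tilde y^i\tilde y^j\rangle_r}{2(T-r)}\right\}.
\end{equation}
We also put
$$
\xi_t=\frac{\tilde y_t}{\sqrt{T-t}},\qquad \varepsilon(t,z)=\sqrt{T-t}\,(1+|z|^4).
$$
The constants $c$ and $K$ below depend only on $d$, $T$ and the bounds on the coefficients. In
particular they do not depend on $v$.

\begin{lemma}\label{key}
Under Assumption 3.1, $y_t\to v$ and $\varphi_t\to\varphi_T\in(0,\infty)$ almost surely as
$t\to T$, and $y$ is a semimartingale on $[0,T]$. Moreover,
\begin{equation}\label{jensen}
E_t[\varphi_T]\ge\varphi_t\,e^{-K\varepsilon(t,\xi_t)},\qquad 0\le t<T.
\end{equation}
\end{lemma}

\bpr
Integrating $\dd\big(\tilde y_s/(T-s)\big)=\big(b_s\dd s+\sigma(s,y_s)\dd w_s\big)/(T-s)$, we get
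for $t\le r<T$
$$
\xi_r=\sqrt{\frac{T-r}{T-t}}\;\xi_t
+\int_t^r\frac{\sqrt{T-r}}{T-s}\,\big(b_s\dd s+\sigma(s,y_s)\dd w_s\big).
$$
Since $\int_t^r\frac{T-r}{(T-s)^2}\dd s\le1$, the Cauchy--Schwarz and Burkholder inequalities give
\begin{equation}\label{moment}
E_t[|\xi_r|^4]\le c\,(1+|\xi_t|^4).
\end{equation}

By It\^o's formula, $A_r$ has a drift bounded by $c(1+|\tilde y_r|/(T-r))$ and a bounded
diffusion coefficient, while the diffusion coefficient of $\tilde y^i_r\tilde y^j_r$ is bounded
by $c|\tilde y_r|$. Hence $\dd\log\varphi_r=\alpha_r\dd r+\beta_r^*\dd w_r$, with
$$
|\alpha_r|\le c\left(\frac{|\tilde y_r|+|\tilde y_r|^2}{T-r}+\frac{|\tilde y_r|^3}{(T-r)^2}\right),
\qquad |\beta_r|\le c\,\frac{|\tilde y_r|^2}{T-r}.
$$
Each of $|\alpha_r|$, $|\beta_r|^2$ and $|\tilde y_r|/(T-r)$ is therefore at most
$c(1+|\xi_r|^4)/\sqrt{T-r}$, and (\ref{moment}) yields
\begin{equation}\label{tail}
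E_t\left[\int_t^T\Big(|\alpha_r|+|\beta_r|^2+\frac{|\tilde y_r|}{T-r}\Big)\dd r\right]
\le K\varepsilon(t,\xi_t).
\end{equation}

For $t=0$ this shows that both $\log\varphi$ and $y$ have an integrable drift and a square
integrable martingale part on $[0,T]$. So both have finite limits at $T$, and $y_T=v$ because
$\int_0^T|\tilde y_r|(T-r)^{-1}\dd r<\infty$. Finally, by Jensen's inequality and (\ref{tail}),
$$
E_t\Big[\frac{\varphi_T}{\varphi_t}\Big]
\ge\exp E_t\Big[\log\frac{\varphi_T}{\varphi_t}\Big]
=\exp E_t\Big[\int_t^T\alpha_r\dd r\Big]\ge e^{-K\varepsilon(t,\xi_t)},
$$
which is (\ref{jensen}).
\epr

To state the main theorem with its constant, put
$$
\kappa(v)=\frac{\sqrt{\det A(T,v)}}{(2\pi)^{d/2}},\qquad
g_v(t,z)=\frac{\kappa(v)}{(T-t)^{d/2}}\exp\Big\{-\frac{(z-v)^*A(t,z)(z-v)}{2(T-t)}\Big\},
$$
so that $\kappa(v)\int_{\R^d}e^{-z^*A(T,v)z/2}\dd z=1$.

\begin{theorem}[Delyon--Hu]\label{bounded}
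Under Assumption 3.1, for every $v\in\R^d$ and every Borel function $f\ge0$ on $C([0,T];\R^d)$,
\begin{equation}\label{main}
E[f(x)\,|\,x_T=v]=C\,E[f(y)\varphi_T],\qquad C=\frac{g_v(0,u)}{p(0,u;T,v)}\in(0,\infty).
\end{equation}
\end{theorem}

\bpr
{\it Before time $T$.} Let $h(t,z)=\sigma(t,z)^{-1}(z-v)/(T-t)$ and $h_t=h(t,y_t)$. As
$A\sigma\sigma^*$ has trace $d$, the product rule gives
$$
\dd(\tilde y_t^*A_t\tilde y_t)=2\tilde y_t^*A_t\dd y_t+d\cdot\dd t
+\tilde y_t^*(\dd A_t)\tilde y_t+\sum_{ij}\dd\langle A^{ij},\tilde y^i\tilde y^j\rangle_t .
$$
Inserting (\ref{y}) and comparing with (\ref{phi}), we find
$$
\dd\log g_v(t,y_t)=\frac{d\cdot\dd t-\dd(\tilde y_t^*A_t\tilde y_t)}{2(T-t)}-\frac12|h_t|^2\dd t
=\dd\log\varphi_t-h_t^*\dd w_t+\frac12|h_t|^2\dd t .
$$
In other words,
\begin{equation}\label{ito}
g_v(0,u)\,\varphi_t=g_v(t,y_t)\,D^h_t .
\end{equation}
By Lemma \ref{girsanov}, for $t<T$ and every $\mathcal F_t$-measurable $F\ge0$,
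\begin{equation}\label{before}
g_v(0,u)\,E[F(y)\varphi_t]=E[F(x)\,g_v(t,x_t)].
\end{equation}

{\it Passage to time $T$.} Fix $s<T$ and a bounded $\mathcal F_s$-measurable $f\ge0$. For
$\theta\ge0$ and $s<t<T$, set
$$
I_\theta(t)=g_v(0,u)\,E\big[f(y)\,\varphi_t\,e^{-\theta\varepsilon(t,\xi_t)}\big].
$$
Using (\ref{jensen}) on the left and Fatou's lemma on the right, we have
\begin{equation}\label{squeeze}
I_K(t)\ \le\ g_v(0,u)\,E[f(y)\varphi_T]\ \le\ \liminf_{r\to T}I_0(r).
\end{equation}
Now apply (\ref{before}), the Markov property at time $s$, and the change of variable
$z_t=v+\sqrt{T-t}\,z$:
$$
I_\theta(t)=\kappa(v)\int_{\R^d}E[f(x)\,p(s,x_s;t,z_t)]\;
e^{-z^*A(t,z_t)z/2-\theta\varepsilon(t,z)}\,\dd z .
$$
By (P), for $t\ge(s+T)/2$ the integrand is dominated by a fixed Gaussian function of $z$. As
$t\to T$ we have $z_t\to v$ and $\varepsilon(t,z)\to0$, so $I_\theta(t)$ tends to
$E[f(x)p(s,x_s;T,v)]$ {\it whatever the value of $\theta$}. Thus (\ref{squeeze}) gives
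$$
g_v(0,u)\,E[f(y)\varphi_T]=E[f(x)\,p(s,x_s;T,v)].
$$
The choice $f=1$, $s=0$ shows that $p(0,u;T,v)=g_v(0,u)E[\varphi_T]>0$. Therefore
$f\mapsto CE[f(y)\varphi_T]$ is a probability on $C([0,T];\R^d)$ which satisfies (\ref{bayes}).
Since (\ref{bayes}) determines the law, (\ref{main}) follows.
\epr

\noindent{\bf Remark.} As $\varphi_T>0$, the conditional law and the law of $y$ are equivalent.
We have also shown that $E[\varphi_t]\to E[\varphi_T]$, so $\varphi_t\to\varphi_T$ in $L^1$ by
Scheff\'e's lemma. This convergence is the hard step of the original proof \cite[Lemma 8]{DH}, and
here it is a by-product. The representation of $p(0,u;T,v)$ by the mean weight is known; see,
e.g., \cite{PR}.

\subsection{Unbounded drift}

\noindent{\bf Assumption 3.2} The matrix $\sigma$ is as in Assumption 3.1. The drift $b$ is
measurable, locally bounded and locally Lipschitz, and (\ref{x}) has a strong solution on $[0,T]$.

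\medskip

In this subsection $y=y^v$ and $\varphi=\varphi^v$ are given by (\ref{y}) and (\ref{phi})
{\it with $b$ replaced by $0$}. The drift is moved into the weight:
$$
\hat\varphi^v_t=\varphi^v_t\,
\exp\Big\{\int_0^t(b^*A)(r,y^v_r)\,\dd y^v_r-\frac12\int_0^t|\sigma^{-1}b|^2(r,y^v_r)\,\dd r\Big\}.
$$
This is well defined up to $t=T$ by Lemma \ref{key}. Property (P) is no longer at our disposal,
and conditioning is understood as a disintegration with respect to $x_T$, as it is in the proof of
\cite[Theorem 6]{DH}.

\begin{theorem}[Delyon--Hu]\label{unbounded}
Under Assumption 3.2, for every Borel function $f\ge0$ on $C([0,T];\R^d)$,
\begin{equation}\label{mix}
E[f(x)]=\int_{\R^d}g_v(0,u)\,E[f(y^v)\hat\varphi^v_T]\,\dd v .
\end{equation}
Consequently $0<E[\hat\varphi_T^v]<\infty$ for almost every $v$, and a regular conditional law of
$x$ given $x_T$ is
$$
E[f(x)\,|\,x_T=v]=C\,E[f(y^v)\hat\varphi^v_T],\qquad C=1/E[\hat\varphi^v_T].
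$$
\end{theorem}

\bpr
Suppose first that $b$ is bounded and Lipschitz, and let $k=\sigma^{-1}b$, $k_t=k(t,y_t)$. With
$h$ as before,
$$
\dd\log(\hat\varphi_t/\varphi_t)=k_t^*\dd w_t-\big(k_t^*h_t+\tfrac12|k_t|^2\big)\dd t .
$$
The diffusion coefficient is bounded and the drift is at most $c(1+|\tilde y_t|/(T-t))$. So
(\ref{tail}) and (\ref{jensen}) hold for $\hat\varphi$, with a constant $K$ independent of $v$.
The same formula shows that $D^h_t\hat\varphi_t/\varphi_t=D_t^{h+k}$. Since
$\dd y=b\,\dd t+\sigma(\dd w-(h+k)\dd t)$, identity (\ref{ito}) and Lemma \ref{girsanov} give
(\ref{before}) for $\hat\varphi$.

Let $f\ge0$ be bounded and $\mathcal F_s$-measurable, $s<T$, and define $I^v_\theta(t)$ as before,
with $\hat\varphi^v$ in place of $\varphi$. Then (\ref{squeeze}) holds for each $v$. We integrate
it in $v$ (see Lemma \ref{meas} for measurability) and use Fatou's lemma once more:
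$$
\int I^v_K(t)\,\dd v\ \le\ \int g_v(0,u)\,E[f(y^v)\hat\varphi^v_T]\,\dd v
\ \le\ \liminf_{r\to T}\int I^v_0(r)\,\dd v .
$$
By (\ref{before}), Tonelli's theorem and the change of variable $v=x_t-\sqrt{T-t}\,z$,
$$
\int I^v_\theta(t)\,\dd v
=E\Big[f(x)\int_{\R^d}\kappa\big(x_t-\sqrt{T-t}\,z\big)\,
e^{-z^*A(t,x_t)z/2-\theta\varepsilon(t,z)}\,\dd z\Big].
$$
As $\kappa$ is bounded and continuous and $x_t\to x_T$, this tends to $E[f(x)]$ for every
$\theta\ge0$, by dominated convergence. This proves (\ref{mix}) for such $f$, and hence for all
Borel $f\ge0$.

For general $b$, let $\pi_R$ be the projection onto the closed ball of radius $R$. The drift
$b(t,\pi_Rz)$ is bounded and Lipschitz. If $f$ vanishes on the paths whose norm reaches $R$,
neither side of (\ref{mix}) changes when $b$ is replaced by this drift. On the left this is
pathwise uniqueness, and on the right it is the local property of stochastic integrals. Monotone
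convergence as $R\to\infty$ gives (\ref{mix}).

Finally, apply (\ref{mix}) to $f(x)\chi(x_T)$ with $\chi\ge0$ Borel. Since $y^v_T=v$,
$$
E[f(x)\chi(x_T)]=\int_{\R^d}\chi(v)\,g_v(0,u)\,E[f(y^v)\hat\varphi^v_T]\,\dd v .
$$
Taking $f=1$ shows that $g_v(0,u)E[\hat\varphi^v_T]$ is a density of $x_T$, and the last assertion
follows.
\epr

\section{Appendix}

\begin{lemma}\label{meas}
Under Assumption 3.2, the processes $y^v$ and $\hat\varphi^v$ have versions which are jointly
measurable in $(v,t,\omega)$.
\end{lemma}

\bpr
On each $[0,t]$, $t<T$, the pair $(y^v,v)$ solves an equation with Lipschitz coefficients and
initial value $(u,v)$. So $y^v_r$ has a version which is continuous in
$(v,r)\in\R^d\times[0,T)$. Then $\log\hat\varphi^v$ is the sum of a Lebesgue integral and an It\^o
integral against $w$, whose integrands are predictable and depend measurably on $v$. Such
integrals have jointly measurable versions \cite{SY}. At time $T$, take $y^v_T=v$ and
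$\hat\varphi^v_T=\liminf_n\hat\varphi^v_{T-1/n}$.
\epr

\end{document}
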